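# A short proof of the root-$N$ bound for covariance operators of weakly dependent functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component methods for functional time series rest on a theorem of Hörmann and Kokoszka: under $L^4$–$m$-approximability, the sample covariance operator has mean squared Hilbert–Schmidt error of order $1/N$. We give a short proof which includes the estimation of the mean. Dependence is handled by factoring a difference of two scalar squares. The mean is handled by the fact that centering a sample cannot increase the norm of its second moment operator. We recover the explicit constant of the theorem and the rates for eigenvalues and eigenfunctions. The same calculation gives the consistency of long-run variance estimators without a cumulant-type condition.

## 1. Introduction

Curves recorded on consecutive days are usually dependent, yet they are routinely analyzed through the eigenfunctions of their sample covariance operator $\hat C$. This practice is justified if $\hat C$ approaches the true covariance operator $C$ as fast as it does for independent curves. Hörmann and Kokoszka [6] showed that it does for $L^4$–$m$-approximable sequences. Their Theorem 3.1 states that $NE\|\hat C-C\|_{\mathcal S}^2$ is bounded in $N$, and gives an explicit bound for sequences with zero mean. It underlies their results on principal components, change points and regression, and we take it as the main theorem of that paper. Our goal is to prove it with as little work as possible.

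The proof in [6] bounds the autocovariances of the products $X_n(t)X_n(s)$ and integrates over $t$ and $s$. The shortest proof known to us is the coordinate-free version of Hörmann and Kidziński [4, Lemma 1]. It forms the operator-valued series $X_n\otimes X_n-C$ and applies the Cauchy–Schwarz inequality in the space of Hilbert–Schmidt operators. It then shows, through an inequality for differences of tensor products, that this series is again approximable. Kühnert [8] extended the bound to lagged operators and lowered a factor $4\sqrt2$ in the constant to $4$.

All three arguments take the mean to be known. The sample mean $\bar X_N$ contributes an error $\bar X_N\otimes\bar X_N$ (when the true mean is zero), and bounding its mean square calls for the fourth moment of $\bar X_N$. This step is omitted in [6]. For its treatment in a spatial setting, see Hörmann and Kokoszka [7].

We keep the coupling of [6] and remove two pieces of work. First, no operator-valued series has to be approximated. The mean squared error is an average of the numbers $E\langle X_i,X_j\rangle^2-\|C\|_{\mathcal S}^2$, and the coupling turns each off-diagonal one into a difference of squares. Second, a deterministic inequality reduces the effect of centering to a quadratic function of $\bar X_N$, so no fourth moment of a sum is needed. The ingredients are familiar. In particular, writing Hilbert–Schmidt norms through inner products of the observations is standard in kernel methods (Gretton et al. [3]), and Zhao and Feng [11] also apply Hölder's inequality to coupled products of inner products.

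Section 2 recalls the dependence condition. Section 3 states the main theorem and derives the rates for principal components, and Section 4 treats the long-run variance. The change point and regression applications of [6] are not revisited. Proofs are in the Appendix, where Section A.1 contains the whole proof of the main theorem.

## 2. Approximable sequences

Let $H$ be a real separable Hilbert space, for example $L^2[0,1]$, and put $\nu_p(X)=(E\|X\|^p)^{1/p}$. We write $x\otimes y=\langle x,\cdot\rangle y$. The Hilbert–Schmidt inner product satisfies
$$
\langle x\otimes y,\,x'\otimes y'\rangle_{\mathcal S}=\langle x,x'\rangle\langle y,y'\rangle,\qquad \langle A,\,x\otimes y\rangle_{\mathcal S}=\langle Ax,y\rangle,
$$
and $\|\cdot\|_{\mathcal S}$ dominates the operator norm $\|\cdot\|_{\mathcal L}$.

Suppose that $X_n=f(\varepsilon_n,\varepsilon_{n-1},\ldots)\in H$, $n\in\mathbb Z$, where $f$ is measurable and the $\varepsilon_i$ are i.i.d. Let $\mathcal F_m=\sigma(\varepsilon_i,\ i\le m)$, and let $\{\varepsilon_i'\}$ be an independent copy of $\{\varepsilon_i\}$. To *cut at $m$* means to replace $\varepsilon_i$ by $\varepsilon_i'$ for all $i\le m$. We denote the resulting version of $X_k$ by $X_k'$.

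**Definition 2.1** ([6, Definition 2.1]). Cut at $0$ and set $\delta_r=\nu_4(X_r-X_r')$. The sequence $\{X_n\}$ is *$L^4$–$m$-approximable* if $\nu_4(X_0)<\infty$ and
$$
D:=\sum_{r=1}^\infty\delta_r<\infty .
$$

In the notation of [6], $\delta_r=\nu_4(X_r-X_r^{(r)})$. Two properties are immediate from the construction. After a cut at $m$,
$$
\{X_k'\}\text{ has the law of }\{X_k\}\text{ and is independent of }\mathcal F_m,\qquad \nu_4(X_k-X_k')=\delta_{k-m}\quad(k>m). \tag{2.1}
$$
Double sums will be evaluated by the identity
$$
\frac1N\sum_{i,j=1}^N c_{|i-j|}=c_0+2\sum_{r=1}^{N-1}\Bigl(1-\frac rN\Bigr)c_r. \tag{2.2}
$$
Throughout, we write
$$
\mu=EX_0,\qquad \nu=\nu_4(X_0-\mu),\qquad V=\nu^4+4\nu^3D .
$$

## 3. Convergence of the covariance operator and its eigenelements

The covariance operator is $C=E[(X_0-\mu)\otimes(X_0-\mu)]$. Its estimators with known and with estimated mean are
$$
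\tilde C=\frac1N\sum_{n=1}^N(X_n-\mu)\otimes(X_n-\mu),\qquad
\hat C=\frac1N\sum_{n=1}^N(X_n-\bar X_N)\otimes(X_n-\bar X_N).
$$

**Theorem 3.1.** *If $\{X_n\}$ is $L^4$–$m$-approximable, then for every $N\ge1$,*
$$
NE\|\tilde C-C\|_{\mathcal S}^2\le V\qquad\text{and}\qquad NE\|\hat C-C\|_{\mathcal S}^2\le 2V. \tag{3.1}
$$

Theorem 3.1 is proven in Section A.1. The second inequality is the general assertion of [6, Theorem 3.1]. For $\mu=0$, that theorem also gives the constant
$$
U_X=\nu^4+4\sqrt2\,\nu^3D,
$$
which is derived there for $\tilde C$. Since $V\le U_X$, the first inequality contains this assertion. The constant $V$ for $\tilde C$ is the one found by Kühnert [8].

The wording in [6] can also be read as claiming the constant $U_X$ for $\hat C$. That version is not proven there, and we have not seen it proven elsewhere. It is nevertheless true.

**Proposition 3.1.** *If $\{X_n\}$ is $L^4$–$m$-approximable, then $NE\|\hat C-C\|_{\mathcal S}^2\le U_X$ for every $N\ge1$.*

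The proof, in Section A.3, requires closer attention to constants. No other result of this paper depends on it.

We turn to principal components. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $C$, with orthonormal eigenfunctions $v_j$, and define $\hat\lambda_j,\hat v_j$ from $\hat C$ in the same way. Suppose that
$$
\lambda_1>\lambda_2>\cdots>\lambda_{d+1}. \tag{3.2}
$$
Put $\alpha_1=\lambda_1-\lambda_2$ and $\alpha_j=\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})$ for $2\le j\le d$. Choose signs $\hat c_j=\pm1$ so that $\hat c_j\langle\hat v_j,v_j\rangle\ge0$.

Weyl's inequality states that the $j$th largest eigenvalues of two compact nonnegative operators differ by at most the operator norm of their difference (see Bosq [1, Lemma 4.2]). Thus $|\hat\lambda_j-\lambda_j|\le\Delta:=\|\hat C-C\|_{\mathcal L}$.

For eigenfunctions we repeat the classical argument of [1, Lemma 4.3]. Let $w_j$ be the component of $\hat v_j$ orthogonal to $v_j$. Then
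$$
\alpha_j\|w_j\|\le\|(C-\lambda_j)\hat v_j\|=\|(C-\hat C)\hat v_j+(\hat\lambda_j-\lambda_j)\hat v_j\|\le2\Delta ,
$$
and
$$
\|\hat c_j\hat v_j-v_j\|^2=2(1-|\langle\hat v_j,v_j\rangle|)\le2(1-\langle\hat v_j,v_j\rangle^2)=2\|w_j\|^2 .
$$
Combining these bounds with (3.1), we obtain Theorem 3.2 of [6].

**Theorem 3.2.** *If $\{X_n\}$ is $L^4$–$m$-approximable and (3.2) holds, then for $1\le j\le d$ and $N\ge1$,*
$$
NE|\hat\lambda_j-\lambda_j|^2\le2V,\qquad NE\|\hat c_j\hat v_j-v_j\|^2\le16V/\alpha_j^2 .
$$

## 4. The long-run variance

For $h\ge0$, let $\Gamma_h=E[(X_0-\mu)\otimes(X_h-\mu)]$ and
$$
\tilde\Gamma_h=\frac1N\sum_{n=1}^{N-h}(X_n-\mu)\otimes(X_{n+h}-\mu).
$$
Define $\hat\Gamma_h$ in the same way, with $\bar X_N$ in place of $\mu$. For negative lags, take adjoints. The argument for Theorem 3.1 gives the same constant at every lag.

**Lemma 4.1.** *If $\{X_n\}$ is $L^4$–$m$-approximable, then $NE\|\tilde\Gamma_h-E\tilde\Gamma_h\|_{\mathcal S}^2\le V$ for all $|h|<N$.*

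The corresponding bounds of Hörmann, Kidziński and Hallin [5, Lemma 4] and Kühnert [8] grow with $|h|$. Characiejus and Rice [2, Lemma 6] obtain a uniform bound under a cumulant condition.

The long-run covariance operator and its kernel estimator are
$$
\Sigma=\sum_{h\in\mathbb Z}\Gamma_h,\qquad \hat\Sigma=\sum_{|h|\le q}\omega_q(h)\hat\Gamma_h .
$$
We write $\tilde\Sigma$ for the estimator built from the $\tilde\Gamma_h$. The following conditions are those of [6].

**Assumption 4.1.** The bandwidth $q=q(N)$ satisfies $q\to\infty$ and $q^2/N\to0$. The weights are symmetric, $|\omega_q(h)|\le b$ for a constant $b$, and $\omega_q(h)\to1$ for each $h$.

**Theorem 4.1.** *If $\{X_n\}$ is $L^4$–$m$-approximable and Assumption 4.1 holds, then $\sum_h\|\Gamma_h\|_{\mathcal S}<\infty$,*
$$
E\|\hat\Sigma-\Sigma\|_{\mathcal S}\to0\qquad\text{and}\qquad E\|\tilde\Sigma-\Sigma\|_{\mathcal S}\to0 .
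$$

Lemma 4.1 and Theorem 4.1 are proven in Section A.2. Taking $H=\mathbb R$ or $\mathbb R^d$ gives the consistency statements of Theorems 4.1 and 4.2 in [6], without the additional conditions (4.5) and (4.9) imposed there. Consistency without cumulant conditions is known under other assumptions; see Horváth, Kokoszka and Reeder [9] and van Delft [10]. Our point here is the brevity of the argument.

The kernel estimator computed from the empirical scores $\langle X_n-\bar X_N,\hat v_k\rangle$, $1\le k\le d$, is the matrix with entries $\langle\hat\Sigma\hat v_k,\hat v_\ell\rangle$. Theorems 3.2 and 4.1 therefore give the following result.

**Corollary 4.1.** *Under the assumptions of Theorem 4.1 and (3.2), for $1\le k,\ell\le d$,*
$$
\hat c_k\hat c_\ell\langle\hat\Sigma\hat v_k,\hat v_\ell\rangle\stackrel{P}{\to}\langle\Sigma v_k,v_\ell\rangle ,
$$
*and the same holds with $\tilde\Sigma$ in place of $\hat\Sigma$.*

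Since also $\langle\tilde\Sigma v_k,v_\ell\rangle\stackrel{P}{\to}\langle\Sigma v_k,v_\ell\rangle$, this yields Proposition 4.1 of [6], with $q^2/N\to0$ in place of $q^4/N\to0$.

## Appendix

Subtracting $\mu$ changes neither the estimators nor the $\delta_r$, so we assume that $\mu=0$. We write $\bar X=\bar X_N$. All norms and inner products of operators are Hilbert–Schmidt, and we drop the subscript. Note that $\|C\|\le E\|X_0\|^2\le\nu^2$.

### A.1. Proof of Theorem 3.1

*Known mean.* Since $E\tilde C=C$,
$$
E\|\tilde C-C\|^2=E\|\tilde C\|^2-\|C\|^2=\frac1{N^2}\sum_{i,j=1}^N\bigl(E\langle X_i,X_j\rangle^2-\|C\|^2\bigr).
$$
The diagonal terms equal $\nu^4-\|C\|^2$. Cut at $0$. For $r\ge1$, $X_r'$ is an independent copy of $X_0$, so $\|C\|^2=E\langle X_0,X_r'\rangle^2$. By Hölder's inequality,
$$
E\langle X_0,X_r\rangle^2-\|C\|^2=E\bigl[\langle X_0,X_r-X_r'\rangle\langle X_0,X_r+X_r'\rangle\bigr]\le2\nu^3\delta_r .
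$$
Hence (2.2) gives $NE\|\tilde C-C\|^2\le V-\|C\|^2$.

*Estimated mean.* We have $\tilde C=\hat C+\bar X\otimes\bar X$ and $\langle\hat C,\bar X\otimes\bar X\rangle=\langle\hat C\bar X,\bar X\rangle\ge0$, so $\|\hat C\|\le\|\tilde C\|$. Expanding the squares gives
$$
\|\hat C-C\|^2\le\|\tilde C-C\|^2+2\langle C\bar X,\bar X\rangle. \tag{A.1}
$$
Now $E\langle CX_0,X_0\rangle=\|C\|^2$, and $E\langle CX_0,X_r\rangle=E\langle CX_0,X_r-X_r'\rangle\le\nu^3\delta_r$ for $r\ge1$. By (2.2), $NE\langle C\bar X,\bar X\rangle\le\|C\|^2+2\nu^3D$. Therefore
$$
NE\|\hat C-C\|^2\le V+\|C\|^2+4\nu^3D\le2V. \qquad\square
$$

### A.2. Proofs of the results of Section 4

**Proof of Lemma 4.1.** It suffices to consider $h\ge0$. With $b_r=E[\langle X_0,X_r\rangle\langle X_h,X_{r+h}\rangle]$,
$$
E\|\tilde\Gamma_h-E\tilde\Gamma_h\|^2=\frac1{N^2}\sum_{i,j=1}^{N-h}\bigl(b_{|i-j|}-\|\Gamma_h\|^2\bigr),
$$
and $b_0\le\nu^4$. Cut at $h$.

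If $1\le r\le h$, then $X_{r+h}'$ has mean zero and is independent of $(X_0,X_r,X_h)$. Subtracting it from $X_{r+h}$ leaves $b_r$ unchanged, so $b_r\le\nu^3\delta_r$.

If $r>h$, then $\|\Gamma_h\|^2=E[\langle X_0,X_r'\rangle\langle X_h,X_{r+h}'\rangle]$ by (2.1). Replacing one factor at a time gives $b_r-\|\Gamma_h\|^2\le\nu^3(\delta_{r-h}+\delta_r)$.

These upper bounds sum over $r\ge1$ to $2\nu^3D$, and each $r$ occurs at most $2N$ times in the double sum. $\square$

**Proof of Theorem 4.1.** Cut at $0$. For $h\ge1$,
$$
\|\Gamma_h\|=\|E[X_0\otimes(X_h-X_h')]\|\le\nu\delta_h,
$$
which is summable. Likewise $E\langle X_0,X_h\rangle\le\nu\delta_h$, so (2.2) gives $E\|X_1+\cdots+X_n\|^2\le nW$, where $W=\nu^2+2\nu D$. For $0\le h<N$,
$$
\hat\Gamma_h-\tilde\Gamma_h=\Bigl(1-\frac hN\Bigr)\bar X\otimes\bar X-\frac1N\sum_{n=1}^{N-h}X_n\otimes\bar X-\frac1N\sum_{n=h+1}^{N}\bar X\otimes X_n .
$$
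By the Cauchy–Schwarz inequality, each of the three terms has expected norm at most $W/N$. Since $E\tilde\Gamma_h=(1-|h|/N)\Gamma_h$, Lemma 4.1 shows that, once $q<N$, both expectations in the theorem are at most
$$
b(2q+1)\Bigl(\sqrt{V/N}+\frac{3W}N\Bigr)+\sum_{h\in\mathbb Z}\Bigl|\,I_{\{|h|\le q\}}\,\omega_q(h)\Bigl(1-\frac{|h|}N\Bigr)-1\Bigr|\,\|\Gamma_h\| .
$$
The first term tends to zero because $q^2/N\to0$, and the second by dominated convergence. $\square$

### A.3. Proof of Proposition 3.1

The cases $\nu=0$ and $N=1$ are trivial, since then $\hat C=0$. We rescale so that $\nu=1$, and put $u=1/N\le1/2$. Set
$$
s=\|C\|,\qquad Z_n=X_n\otimes X_n-C,\qquad \sigma=\nu_2(Z_0),\qquad R_n=Z_1+\cdots+Z_n .
$$
Then $\sigma^2+s^2=1$. We must show that $Q:=NE\|\hat C-C\|^2\le1+4\sqrt2D$.

*Step 1: sharper covariance bounds.* We use the usual symmetrization of a covariance. Let $k>m$, let $U$ be a square integrable $\mathcal F_m$-measurable Hilbert–Schmidt operator, and cut at $m$. The pairs $(U,Z_k)$ and $(U',Z_k')$ have the same law. Moreover, $U$ is independent of $Z_k'$, and $U'$ of $Z_k$. Hence
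$$
2E\langle U,Z_k\rangle=E\langle U-U',Z_k-Z_k'\rangle .
$$
We have $\nu_2(U-U')\le\sqrt2\,\nu_2(U)$. From $\|x\otimes x-y\otimes y\|\le\|x-y\|(\|x\|+\|y\|)$ we get $\nu_2(Z_k-Z_k')\le2\delta_{k-m}$. Thus
$$
|E\langle U,Z_k\rangle|\le\sqrt2\,\nu_2(U)\,\delta_{k-m}. \tag{A.2}
$$
The same symmetrization gives $|E\langle CX_0,X_r\rangle|\le s\delta_r/\sqrt2$. By (2.2),
$$
a_n:=\frac1nE\|R_n\|^2\le\sigma^2+2\sqrt2\,\sigma\Bigl(1-\frac1n\Bigr)D,\qquad
w:=NE\langle C\bar X,\bar X\rangle\le s^2+\sqrt2\,s(1-u)D. \tag{A.3}
$$
Since $\sigma+s\le\sqrt2$, (A.1) yields $Q\le a_N+2w\le1+s^2+4D$. This suffices if $s^2\le(4\sqrt2-4)D$. We may therefore assume the contrary. Then $2\sqrt2D\le1.71s^2$, and so $a_n\le1.71$ for all $n$.

*Step 2: a sharper centering inequality.* Let $M=\bar X\otimes\bar X$. As $\langle M,\hat C\rangle\ge0$, we have $\|\hat C\|^2\le\langle\tilde C,\hat C\rangle=\|\tilde C\|^2-\langle\tilde C,M\rangle$. This improves (A.1) to
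$$
\|\hat C-C\|^2\le\|\tilde C-C\|^2+\langle C,M\rangle-\langle\tilde C-C,M\rangle .
$$
The last inner product has expectation $u^3\sum_{i,j,k}t_{ijk}$, where $t_{ijk}=E\langle Z_iX_j,X_k\rangle$ is symmetric in $j$ and $k$. The terms with $j=k$ sum to $E\|R_N\|^2=Na_N$. Consequently,
$$
Q\le(1-u)a_N+w+2u^2|T|,\qquad T=\sum_{i}\sum_{j<k}t_{ijk}. \tag{A.4}
$$

*Step 3: the triple sum.* We split $T$ according to the position of $i$, using (2.1) and Hölder's inequality.

1. Let $i\le j<k$. Summing over $i$ and cutting at $j$ gives $|E\langle R_jX_j,X_k\rangle|\le\sqrt{1.71j}\,\delta_{k-j}$. These terms contribute at most $\frac23\sqrt{1.71}\,N^{3/2}D\le\frac78N^{3/2}D$ to $|T|$.

2. Let $j<i<k$. Cutting at $i$ gives $|t_{ijk}|\le\sigma\delta_{k-i}$. The contribution is at most $\binom{N-1}2\sigma D$.

3. Let $j<k<i$. By (A.2) with $U=X_j\otimes X_k$, we have $|t_{ijk}|\le\sqrt2\,\delta_{i-k}$. The contribution is at most $\binom{N-1}2\sqrt2D$.

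4. Let $j<k=i$. Then $t_{ijk}=E\langle X_j,g(X_k)\rangle$, where $g(x)=\|x\|^2x-Cx$ satisfies
$$
\|g(x)-g(y)\|\le(\|x\|^2+\|x\|\|y\|+\|y\|^2+s)\|x-y\| .
$$
Cutting at $j$ and using $EX_j=0$ gives $|t_{ijk}|\le(3+s)\delta_{k-j}$. The contribution is at most $(N-1)(3+s)D$.

Inserting these bounds and (A.3) into (A.4), we obtain
$$
Q\le1+\bigl[(1-u)B(u)+1.75\sqrt u\,\bigr]D,
$$
where
$$
B(u)=2\sqrt2\,\sigma(1-u)+\sqrt2\,s+(\sigma+\sqrt2)(1-2u)+2(3+s)u .
$$
The function $B$ is affine. Since $\sigma^2+s^2=1$, the Cauchy–Schwarz inequality gives
$$
B(0)\le\sqrt{11+4\sqrt2}+\sqrt2<5.5,\qquad B(1/2)\le\sqrt{5+2\sqrt2}+3<5.8 .
$$
Hence $B(u)\le5.5+0.6u$ on $[0,1/2]$, and the coefficient of $D$ is at most
$$
5.5-4.9u+1.75\sqrt u\le5.5+\frac{1.75^2}{4\cdot4.9}=5.65625<4\sqrt2. \qquad\square
$$
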